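\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\rad{\operatorname{rad}}
\newcommand\jb[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Outgoing Estimates\\ for Open Wave-Guide Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein showed that the radiation scattered by a junction of two open
wave-guides has a complete outgoing asymptotic expansion, which remains uniform
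as the direction of observation approaches the interface or the channels. We
give a short, self-contained proof of this theorem. The densities on the
interface are expanded by means of a Laplace transform. The fields are expanded
by subtracting finitely many Hankel multipoles, after which Taylor's theorem and
the ordinary method of stationary phase suffice. No contour depends on the
direction of observation.
\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{Ep2} Epstein determined the behavior at infinity of the wave scattered
by two open wave-guides joined along a straight interface. The purpose of this
paper is to prove his results by a much shorter argument. We refer
to~\cite{Ep1} as Part I and to~\cite{Ep2} as Part II. From Part I we take only
the formul{\ae} that define the problem, and we use no result of Part II.

We first describe the problem. Fix $k>0$ and real, bounded potentials $q_l,q_r$
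supported in $[-d,d]$, where $d>0$. The field solves
$(\Delta+k^2+q_l(x_2))u=0$ in $\{x_1<0\}$ and $(\Delta+k^2+q_r(x_2))u=0$ in
$\{x_1>0\}$. The incoming wave prescribes the jumps, $g$ and $h$, of the
scattered field and its normal derivative across $\{x_1=0\}$. The outgoing
fundamental solutions of the two operators have the form
$\Phi(x-y)+w^{l,r}(x;y)$, where $\Phi(x)=\frac i4H^{(1)}_0(k|x|)$. Each
correction $w=w^{l,r}$ is a sum $w^c+w^g$ of a continuous spectral part and a
guided part; the formul{\ae} are given in Section~\ref{ss.kernels}.

In Part I the scattered field is represented by layer potentials of these
fundamental solutions, with densities $\sigma,\tau$ on the interface. The kernel
$w^g$ contributes an explicit finite sum of outgoing wave-guide modes. The rest
of the field is its \emph{radiation part},
\begin{equation}\label{eq.rad}
  u_{\rad}=\cS\tau-\cD\sigma+u_{c0}-u_{c1},
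\end{equation}
where, with the kernel $w^c$ that belongs to the half plane containing $x$,
\begin{equation}\label{eq.pots}
\begin{aligned}
  \cS\tau(x)&=\int\Phi(x_1,x_2-y)\tau(y)\,dy,&
  u_{c0}(x)&=\int w^c(x;0,y)\tau(y)\,dy,\\
  \cD\sigma(x)&=-\int\pa_1\Phi(x_1,x_2-y)\sigma(y)\,dy,&
  u_{c1}(x)&=\int \pa_{y_1}w^c(x;0,y)\sigma(y)\,dy.
\end{aligned}
\end{equation}
The densities solve the integral equations
\begin{equation}\label{eq.ie}
  \sigma+D\tau=g,\qquad \tau+C\sigma=h.
\end{equation}
Up to signs, which play no role here, the kernels of $D$ and $C$ are the
restrictions to $x_1=y_1=0$ of $w^r-w^l$ and $\pa_{x_1}\pa_{y_1}(w^r-w^l)$.
Solutions are sought in $\cC_\alpha\oplus\cC_{\alpha+\frac12}$, for some
$0<\alpha<\frac12$. Here $\cC_\alpha$ is the space of continuous functions on
$\bbR$ that are $O(|y|^{-\alpha})$ at infinity.

Let $\cO_N$ denote the space of continuous functions on $\bbR$ such that
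\begin{equation}\label{eq.ON}
  f(y)=e^{ik|y|}\sum_{j=0}^N\frac{c_j^\pm}{|y|^{j+\frac12}}
  +O\big(|y|^{-N-\frac32}\big)\quad\text{as }y\to\pm\infty,
\end{equation}
and let $\cO_N'$ be the subspace on which $c_0^+=c_0^-=0$. The main result of
Part II is the following.

\begin{theorem*}
Let $(\sigma,\tau)\in\cC_\alpha\oplus\cC_{\alpha+\frac12}$
solve~\eqref{eq.ie} with $g\in\cO_N$ and $h\in\cO'_{N+1}$, and let
$N\geq 2M+4$. Then $\sigma\in\cO_N$, $\tau\in\cO_N'$, and
\begin{equation}\label{eq.main}
  u_{\rad}(r\cos\theta,r\sin\theta)=\frac{e^{ikr}}{\sqrt r}
  \sum_{j=0}^M\frac{a_j(\theta)}{r^j}+O\big(r^{-M-\frac32}\big)
\end{equation}
uniformly in $\{x_1\neq0,\ |x_2|\geq d\}$. In each quadrant, $a_j$ extends to a
$\cC^{N-2j}$-function on the closed quarter circle. For $x_2$ in a bounded set
there is a uniform expansion of the same form, with $|x_1|$ in place of $r$ and
coefficients that depend on $x_2$.

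If the hypotheses hold for every $N$, then the $a_j$ are smooth. If in addition
$g,h$ are smooth for large $|y|$, with each derivative bounded there, then the
expansions can be differentiated, in $(r,\theta)$ and in $x_1$ respectively, any
number of times. In particular $(\pa_r-ik)u_{\rad}=O(r^{-\frac32})$ uniformly in
$\{x_1\neq0,\ |x_2|\geq d\}$.
\end{theorem*}

The theorem combines three statements, which concern the densities, the free
layer potentials, and the terms $u_{c0},u_{c1}$. They are Theorems 1, 2 and 3 of
Part II, and we prove them below under the same numbers.

In Part II the fields are written as oscillatory integrals over contours with
corners. The difficulty is that the stationary point runs into a corner as the
direction approaches an axis. This is handled there case by case, using families
of contours that follow the stationary point. We instead subtract from the field
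a finite sum of Hankel multipoles, whose expansion is uniform in all directions.
For $\cS\tau$ and $\cD\sigma$ the multipoles are chosen to reproduce the
expansion of the density. What remains is the potential of a rapidly decaying
density, and this is expanded by Taylor's theorem. For $u_{c0}$ and $u_{c1}$
they are chosen to reproduce the Taylor series of the amplitude at the corners.
The remaining amplitude vanishes to high order at the corners, so ordinary
stationary phase applies. To expand the densities we write $D\tau$ and $C\sigma$
as Laplace transforms. This replaces both the bootstrap argument of Part II and
the kernel expansions of Part I.

Subtracting explicit solutions is an old idea. The closest precedent for
Section~\ref{s.free} is the work of Bonnet-Ben Dhia, Chandler-Wilde and
Fliss~\cite{BCF}, which gives a radiation condition for the half plane Dirichlet
problem, without uniformity at grazing angles. They first treat rapidly decaying
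data and, as we recall their argument, remove the leading term of general data
with point sources. That plan should be credited to them; here it is carried out
to all orders. Section~\ref{s.pert} is in the tradition of van der
Waerden~\cite{vdW} and Bleistein~\cite{Bl}, who obtain uniform expansions by
matching an amplitude with that of a known integral at its critical points.
Uniform far fields for a two-layered medium are obtained in~\cite{LYZZ}.

The results of Part II are applied to radiation conditions and uniqueness
in~\cite{EpMa}, and to complex scaling in~\cite{EGHJR,EGHQR}. The last of these
papers continues the kernels analytically and treats piecewise smooth
potentials. Quinn and Epstein~\cite{QE} have recently proved outgoing expansions
for a related wave-guide problem. We have seen only excerpts of that paper, and
so cannot compare its proofs with ours.

\subsection{Expansions and multipoles}
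Let $(r,\theta)$ be polar coordinates and let $I$ be a bounded interval. We say
that $u$ has an \emph{expansion of order $M$ on $I$} if there are
$a_j\in\cC^0(\bar I)$ such that, for large $r$ and uniformly for $\theta\in I$,
\begin{equation}\label{eq.exp}
  u-U_M=O\big(r^{-M-\frac32}\big),\qquad
  U_M=\frac{e^{ikr}}{\sqrt r}\sum_{j=0}^M\frac{a_j(\theta)}{r^j}.
\end{equation}
The coefficients are determined by $u$ and do not depend on $M$. The expansion
\emph{can be differentiated $n$ times} if the $(r,\theta)$-derivatives of
$u-U_M$ of order at most $n$ satisfy the same estimate. A standard interpolation
argument reduces this property to crude bounds.

\begin{lemma}\label{l.diff}
Let $L=(n+1)(M+n+2)$. Suppose that $u$ has an expansion of order $L$ on $I$ with
coefficients in $\cC^{n+1}(\bar I)$. Suppose also that its Cartesian derivatives
of order at most $n+1$ are continuous and bounded for $\theta\in I$ and large
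$r$. Then its expansion of order $M$ can be differentiated $n$ times. The same
holds for functions of $r$ alone.
\end{lemma}
\begin{proof}
Put $E=u-U_L$. On the rectangle $[R,R+1]\times I$ in the $(r,\theta)$-plane we
have $\|E\|_{\cC^0}=O(R^{-L})$ and $\|E\|_{\cC^{n+1}}=O(R^{n+1})$. The
interpolation inequality~\cite{Ni},
\[
  \|E\|_{\cC^n}\leq\mathrm{const}\cdot
  \|E\|_{\cC^0}^{\frac1{n+1}}\|E\|_{\cC^{n+1}}^{\frac n{n+1}},
\]
gives $\|E\|_{\cC^n}=O(R^{-M-2})$. The derivatives of $U_L-U_M$ are
$O(r^{-M-\frac32})$ by inspection.
\end{proof}

A \emph{multipole} is a finite linear combination of the functions
$H^{(1)}_m(kr)e^{im\theta}$, $m\in\bbZ$. The function $\Phi$ and all its partial
derivatives are multipoles. Hankel's integral~\cite[\S\S6.12, 7.2]{Wa} shows
that, for $z>0$,
\begin{equation}\label{eq.hankel}
  H^{(1)}_m(z)=\frac{e^{iz}}{\sqrt z}\,b_m(1/z),\quad
  b_m\in\cC^\infty([0,\infty)),\quad b_m(0)=\sqrt{2/\pi}\,i^{-m}e^{-\frac{\pi i}4}.
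\end{equation}
The next lemma is the familiar far field expansion of a displaced source. We
write $\jb y=(1+|y|^2)^{1/2}$.

\begin{lemma}\label{l.far}
Let $K$ be a multipole. There are smooth functions $F_j(\theta,y)$, satisfying
$\pa_\theta^mF_j=O(\jb y^{2j+m})$ for $y\in\bbR^2$, such that
\[
  K(x-y)=\frac{e^{ikr}}{\sqrt r}\Bigg[\sum_{j=0}^M\frac{F_j(\theta,y)}{r^j}
  +O\bigg(\frac{\jb y^{2M+2}}{r^{M+1}}\bigg)\Bigg]
\]
uniformly for $x=(r\cos\theta,r\sin\theta)$ with $r\geq1$ and $|y|\leq r/2$.
\end{lemma}
\begin{proof}
Let $\eta=x/r$, $t=1/r$ and $\lambda=|\eta-ty|\in[\frac12,\frac32]$.
By~\eqref{eq.hankel}, $K(x)=e^{ikr}r^{-\frac12}b(t,\eta)$ with $b$ smooth on
$[0,\infty)\times S^1$. Since
$|x-y|=r\lambda=r+y\cdot(ty-2\eta)/(1+\lambda)$, we have
\[
  \sqrt r\,e^{-ikr}K(x-y)=
  \exp\Big(ik\,y\cdot\frac{ty-2\eta}{1+\lambda}\Big)\,\lambda^{-\frac12}\,
  b\Big(\frac t\lambda,\frac{\eta-ty}\lambda\Big).
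\]
The right side is smooth where $0\leq t\leq1$ and $t|y|\leq\frac12$, and its
derivative $\pa_t^j\pa_\theta^m$ is $O(\jb y^{2j+m})$ there. Now apply Taylor's
theorem at $t=0$.
\end{proof}

\subsection{Notation and conventions}
\begin{enumerate}
\item $A\lesssim B$ means $A\leq cB$, with $c$ independent of the variables.
\item For $y\in\bbR$, the point of $[-d,d]$ nearest to $y$ is denoted by $y^*$.
\item The integrals in~\eqref{eq.pots} are limits of integrals over $[-R,R]$.
\item The formul{\ae} in $\{x_1<0\}$ are obtained from those in $\{x_1>0\}$ by
  reflection, so we estimate the fields only where $x_1>0$.
\end{enumerate}

\section{Expansions of the Densities}\label{s.dens}

\subsection{The kernels}\label{ss.kernels}
Let $q$ be either $q_l$ or $q_r$. For $\Im\kappa>0$, let $G(\kappa;x,y)$ be the
kernel of the one dimensional resolvent $(-\pa^2-q-\kappa^2)^{-1}$. Let
$G_0=\frac i{2\kappa}e^{i\kappa|x-y|}$ be the free kernel, and set
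\[
  V(\kappa;x,y)=\kappa\,[G(\kappa;x,y)-G_0(\kappa;x,y)].
\]
The following facts are standard in scattering theory on the line,
see~\cite{DT}; we include the proof.

\begin{lemma}\label{l.V}\leavevmode
\begin{enumerate}
\item[(a)] Apart from finitely many poles $iE_n$, with $E_n>0$, the function $V$
  is holomorphic in $\kappa$ near $\{\Im\kappa\geq0\}$ and continuous in
  $(\kappa,x,y)$.
\item[(b)] $V(\kappa;x,y)=e^{i\kappa(|x-x^*|+|y-y^*|)}V(\kappa;x^*,y^*)$.
\item[(c)] If $|\kappa|\Im\kappa>2\|q\|_\infty$, then
  $|V|\leq\|q\|_\infty/(|\kappa|\Im\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_\pm$ solve $\psi''+(q+\kappa^2)\psi=0$ with
$\psi_\pm=e^{\pm i\kappa x}$ for $\pm x\geq d$. These solutions and their
Wronskian $W=\psi_-'\psi_+-\psi_-\psi_+'$ are entire in $\kappa$, and
\[
  G=\psi_+(\max(x,y))\,\psi_-(\min(x,y))/W.
\]
For real $\kappa\neq0$, write $\psi_+=ae^{i\kappa x}+be^{-i\kappa x}$ where
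$x\leq-d$. Then $W=-2i\kappa a$, and $|a|^2-|b|^2=1$ because
$\Im(\bar\psi_+\psi_+')$ is constant. The meromorphic function $\kappa/W$ is
therefore bounded on $\bbR\setminus\{0\}$, and so has no real pole, even at $0$.
If $W(\kappa)=0$ and $\Im\kappa>0$, then $\kappa^2$ is an eigenvalue of the self
adjoint operator $-\pa^2-q\geq-\|q\|_\infty$. Such zeros lie on a bounded part
of the imaginary axis, so they are finite in number. This proves (a).

We have $G-G_0=G_0qG$, and
$G_0(\kappa;x,z)=e^{i\kappa|x-x^*|}G_0(\kappa;x^*,z)$ for $|z|\leq d$. As $V$ is
symmetric in $x$ and $y$, this gives (b). The operator $G_0q$ has norm at most
$\|q\|_\infty/(|\kappa|\Im\kappa)$ on $L^\infty(\bbR)$, and
$|\kappa G_0|\leq\frac12$. Summing the Neumann series gives (c).
\end{proof}

For real $\xi$, let $\kappa=\sqrt{k^2-\xi^2}$, with $\kappa\geq0$ or
$\Im\kappa>0$. The poles of $V$ correspond to $\xi=\pm\xi_n$, where
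$\xi_n=\sqrt{k^2+E_n^2}$. In this notation the kernel constructed in Section 3
of Part I is
\begin{equation}\label{eq.w}
  w(x;y)=\frac1{2\pi}\int_\Xi e^{i\xi(x_1-y_1)}V(\kappa;x_2,y_2)\frac{d\xi}\kappa,
\end{equation}
where $\Xi$ is the real axis, indented to pass above each $-\xi_n$ and below
each $\xi_n$. For $x_1>y_1$, the kernel $w^c$ is the same integral over the
contour $\Xi^+$ that passes above all of the poles. (Part I calls this contour
$\Gamma_\nu^+$.) The difference $w^g=w-w^c$ comes from the residues at the
$\xi_n$.

For a bounded function $f$ and $\Im\kappa>0$, define
\[
  \hat f_\pm(\kappa)=\int_0^\infty e^{i\kappa s}f(\pm(d+s))\,ds,\qquad
  V[f](\kappa;x)=\int V(\kappa;x,y)f(y)\,dy.
\]
By Lemma~\ref{l.V}(b),
\begin{equation}\label{eq.Vf}
  V[f](\kappa;x)=\int_{-d}^dV(\kappa;x,y)f(y)\,dy
  +\sum_\pm V(\kappa;x,\pm d)\hat f_\pm(\kappa).
\end{equation}

\begin{lemma}\label{l.ft}
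If $f\in\cO_N$, then $\hat f_\pm$ and its first $N$ derivatives extend
continuously to $\{\Im\kappa\geq0,\ \kappa\neq-k\}$. On each set
$\{\Im\kappa\geq0,\ |\kappa+k|\geq\epsilon\}$, with $\epsilon>0$, the integrals
over $[0,R]$ are uniformly bounded and converge uniformly to $\hat f_\pm$.
\end{lemma}
\begin{proof}
Both claims are clear for the remainder in~\eqref{eq.ON}, which has $N$
absolutely convergent moments. Each of the other terms gives an integral
$\int_0^\infty e^{i(\kappa+k)s}(d+s)^{-p}ds$ with $p>0$. One integration by
parts bounds the part over $[R,\infty)$ by $2(d+R)^{-p}/|\kappa+k|$. After $N+1$
integrations by parts, the integral is a polynomial in $(\kappa+k)^{-1}$ plus a
multiple of $(\kappa+k)^{-N-1}$ times the transform of $(d+s)^{-p-N-1}$. The
last function again has $N$ moments.
\end{proof}

\subsection{The expansion at infinity}

\begin{theorem}\label{t.dens}
Let $(\sigma,\tau)\in\cC_\alpha\oplus\cC_{\alpha+\frac12}$
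solve~\eqref{eq.ie} with $g\in\cO_N$ and $h\in\cO'_{N+1}$. Then $\sigma\in\cO_N$
and $\tau\in\cO'_N$. The functions $\sigma-g$ and $\tau-h$ are smooth where
$|y|>d$, and their expansions can be differentiated any number of times.
\end{theorem}
\begin{proof}
Let $|x_2|>d$, $x_1=y_1=0$ and $m\in\{0,1\}$. Applying $(\pa_{x_1}\pa_{y_1})^m$
to~\eqref{eq.w} inserts a factor $\xi^{2m}$. The integrand is then even in
$\xi$, and it decays exponentially as $\Im\kappa\to\infty$ by Lemma~\ref{l.V}.
On the right half of $\Xi$ we use $\kappa$ as the variable, so that
$d\xi/\kappa=-d\kappa/\xi$. The path runs from $k$ to $0$, and then up the
imaginary axis to the right of the poles. Cauchy's theorem moves it to the ray
$\kappa=k+is$, $s\geq0$:
\[
  (\pa_{x_1}\pa_{y_1})^mw(0,x_2;0,y_2)=
  \frac1{\pi i}\int_0^\infty\xi^{2m-1}V(k+is;x_2,y_2)\,ds,\qquad
  \xi=\sqrt s\sqrt{s-2ik}.
\]
Put $f_0=\tau$ and $f_1=\sigma$, and let $v_0=D\tau=g-\sigma$ and
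$v_1=C\sigma=h-\tau$. Using Lemma~\ref{l.V}(b) we obtain, for $X>0$,
\begin{equation}\label{eq.laplace}
  v_m(\pm(d+X))=e^{ikX}\int_0^\infty e^{-sX}\mu_m^\pm(s)\,ds,
\end{equation}
where $\mu_m^\pm(s)$ is a constant times
$\xi^{2m-1}(V^r[f_m]-V^l[f_m])(k+is;\pm d)$.

As $s\to0$, the assumed decay of the densities gives
$\hat\tau_\pm(k+is)=O(s^{\alpha-\frac12})$ and
$\hat\sigma_\pm(k+is)=O(s^{\alpha-1})$. Hence, by~\eqref{eq.Vf} and
Lemma~\ref{l.V}(c),
\begin{equation}\label{eq.mu}
  |\mu_m^\pm(s)|\lesssim s^{\alpha-1}\ \text{ for }s\leq1,\qquad
  |\mu_m^\pm(s)|\lesssim s^{-1}\ \text{ for }s\geq1.
\end{equation}
These bounds also hold with absolute values inside the $y_2$-integrals, which
justifies the use of Fubini's theorem in~\eqref{eq.laplace}.

Now transform~\eqref{eq.laplace} in $X$. For $t>0$ we get
\begin{equation}\label{eq.stieltjes}
  (\hat v_m)_\pm(k+it)=\int_0^\infty\frac{\mu_m^\pm(s)\,ds}{s+t-2ik}.
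\end{equation}
The denominator does not vanish, so by~\eqref{eq.mu} this function is smooth on
$t\geq0$. Apply Lemma~\ref{l.ft} to $g$ and $h$. It follows that
$\hat\sigma_\pm(k+it)$ is of class $\cC^N$, and $\hat\tau_\pm(k+it)$ is of class
$\cC^{N+1}$, on $t\geq0$. By~\eqref{eq.Vf}, $\mu_m^\pm(s)$ is therefore
$s^{m-\frac12}$ times a function in $\cC^{N+1-m}([0,\infty))$. Taylor's theorem
and~\eqref{eq.mu} give
\[
  \mu_m^\pm(s)=\sum_{j=m}^Nc_{mj}^\pm s^{j-\frac12}+O\big(s^{N+\frac12}\big)
  \quad\text{for }0<s<\infty.
\]
We integrate term by term, as in Watson's lemma:
\[
  e^{-ikX}v_m(\pm(d+X))=\sum_{j=m}^N\frac{c_{mj}^\pm\Gamma(j+\frac12)}{X^{j+\frac12}}
  +O\big(X^{-N-\frac32}\big).
\]
Each $X$-derivative multiplies the integrand by $-s$, and so gains a factor
$X^{-1}$ in the remainder. Expanding the powers of $X=|x_2|-d$ in powers of
$|x_2|$ completes the proof.
\end{proof}

\section{Expansions of the Free Layer Potentials}\label{s.free}
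The result of this section holds for any densities, whether or not they
solve~\eqref{eq.ie}.

\begin{theorem}\label{t.free}
Let $\sigma\in\cO_N$, $\tau\in\cO_N'$ and $N\geq2M+2$. Let $I$ be
$(-\frac\pi2,\frac\pi2)$ or $(\frac\pi2,\frac{3\pi}2)$. Then $\cD\sigma$ and
$\cS\tau$ have expansions of order $M$ on $I$, with
$a_j\in\cC^{N-2j}(\bar I)$.

If $N$ is large enough in terms of $M$ and $n$, then these expansions can be
differentiated $n$ times on every compact subinterval of $I$. They can be
differentiated $n$ times on all of $I$ if, in addition, $\sigma$ and $\tau$ have
$n+2$ bounded, continuous derivatives outside a bounded set.
\end{theorem}

\begin{remark}
Some smoothness is necessary for the last statement. The boundary value of
$\cD\sigma$ is $\pm\sigma/2$, so a uniform bound on $\pa_r\cD\sigma$ forces
$\sigma$ to be Lipschitz near infinity. In Part II smoothness enters through
the symbolic estimates imposed on $g$ and $h$. By Theorem~\ref{t.dens},
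solutions of~\eqref{eq.ie} inherit the required smoothness from the data.
\end{remark}

\subsection{Rapidly decaying densities}
The kernels $K=\Phi$ and $K=-\pa_1\Phi$ satisfy
$|K(x)|\lesssim|x|^{-\frac12}+|x_1||x|^{-2}$. Thus $K(x_1,s)$ is bounded for
$|s|\geq1$, and is integrable over $|s|\leq1$, in both cases uniformly in
$x_1>0$. Consequently
\begin{equation}\label{eq.crude}
  |\cS f(x)|+|\cD f(x)|\lesssim\|f\|_{L^1}+\|f\|_{L^\infty}\quad\text{for }x_1>0.
\end{equation}

\begin{lemma}\label{l.decay}
If $|\rho(y)|\lesssim\jb y^{-N-\frac32}$ and $N\geq2M+2$, then $\cS\rho$ and
$\cD\rho$ have expansions of order $M$ on $I=(-\frac\pi2,\frac\pi2)$, with
$a_j\in\cC^{N-2j}(\bar I)$.
\end{lemma}
\begin{proof}
By~\eqref{eq.crude}, the set $\{|y|>r/2\}$ contributes
$O(r^{-N-\frac12})=O(r^{-M-\frac32})$. On $\{|y|\leq r/2\}$ we insert the
expansion of Lemma~\ref{l.far}, for the source point $(0,y)$. Since
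$\jb y^{2M+2}\rho$ is integrable, its error term contributes
$O(r^{-M-\frac32})$. Where $|y|>r/2$ we have
$|F_j|r^{-j}\lesssim\jb y^{2M+2}r^{-M-1}$ for $j\leq M$. The integrals of
$F_j\rho$ can therefore be extended to the whole line, with an error of the same
size. This proves~\eqref{eq.exp} with
\[
  a_j(\theta)=\int F_j(\theta,(0,y))\rho(y)\,dy.
\]
This integral can be differentiated $m$ times whenever $2j+m\leq N$.
\end{proof}

\subsection{Subtraction of multipoles}
Place a point source at $(-1,0)$, and let
\[
  \sigma_0(y)=\Phi(1,y),\qquad
  \tau_0(y)=-\pa_1\Phi(1,y)=\frac{ik}4\frac{H^{(1)}_1(k\jb y)}{\jb y}
\]
be its Cauchy data on the interface.

\begin{lemma}\label{l.match}
If $\sigma\in\cO_N$ and $\tau\in\cO'_N$, then there are polynomials $P,Q$ such
that $\sigma-P(\pa)\sigma_0$ and $\tau-Q(\pa)\tau_0$ are
$O(\jb y^{-N-\frac32})$. For $x_1>0$,
\begin{equation}\label{eq.reprod}
\begin{split}
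  \cD[P(\pa)\sigma_0](x)&=\tfrac12P(\pa_2)\Phi(x_1+1,x_2),\\
  \cS[Q(\pa)\tau_0](x)&=\tfrac12Q(\pa_2)\Phi(x_1+1,x_2).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Say that $f$ has type $p>0$ at $\pm\infty$ if $f(y)=e^{ik|y|}|y|^{-p}b(1/|y|)$
for large $\pm y$, where $b$ is smooth up to $0$ and $b(0)\neq0$.
By~\eqref{eq.hankel}, $\sigma_0$ has type $\frac12$ and $\tau_0$ has type
$\frac32$ at both ends. At $\pm\infty$ the operator $\pa\pm ik$ preserves the
type, multiplying $b(0)$ by $\pm2ik$. The operator $\pa\mp ik$ raises the type
by one, multiplying $b(0)$ by $\mp p$. Hence
\[
  (\pa\mp ik)^j(\pa\pm ik)^{j+1}\sigma_0
\]
has type $j+\frac12$ at $\pm\infty$ and type $j+\frac32$ at $\mp\infty$. By
subtracting multiples of these functions, for $j=0,\dots,N$ in turn, we remove
every term in the expansions of $\sigma$. The same argument, starting from
$\tau_0$, applies to $\tau$.

Let $\zeta=\sqrt{k^2-\omega^2}$, with $\zeta\geq0$ or $\Im\zeta>0$. Sommerfeld's
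formula~\cite[\S7.2]{MF} states that, for $a>0$,
\[
  \Phi(a,y)=\frac1{2\pi}\int e^{i\omega y}\,\frac{ie^{ia\zeta}}{2\zeta}\,d\omega,
  \quad\text{so that}\quad
  -\pa_1\Phi(a,y)=\frac1{2\pi}\int e^{i\omega y}\,\frac{e^{ia\zeta}}2\,d\omega.
\]
Both integrals converge absolutely. The function $-\pa_1\Phi(a,\cdot)$ is
$O(\jb y^{-\frac32})$, so it is integrable, and its Fourier transform is
$e^{ia\zeta}/2$. Fubini's theorem now gives, for $a,a'>0$,
\[
  \Phi(a,\cdot)*(-\pa_1\Phi)(a',\cdot)=\tfrac12\Phi(a+a',\cdot).
\]
Taking $(a,a')=(1,x_1)$ and $(a,a')=(x_1,1)$ proves~\eqref{eq.reprod} for
$P=Q=1$. All derivatives of $\sigma_0$ are bounded and all derivatives of
$\tau_0$ are integrable, so we may differentiate these convolutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.free}]
By Lemma~\ref{l.match}, each of $\cD\sigma$ and $\cS\tau$ is the sum of a
multipole centered at $(-1,0)$ and the layer potential of a density
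$\rho=O(\jb y^{-N-\frac32})$. Lemma~\ref{l.far} expands the first term and
Lemma~\ref{l.decay} expands the second. This proves the first assertion.

By Lemma~\ref{l.diff}, it remains to bound the Cartesian derivatives of
$\cS\rho$ and $\cD\rho$ of order at most $n+1$. Every derivative of $\Phi$ is
bounded on $\{|x|\geq1\}$, and $\rho\in L^1$. The required bounds therefore hold
where $x_1\geq1$, which suffices for compact subintervals of $I$.

Near a distant point $x^0$ with $0<x^0_1<1$, split off
$\rho_1(y)=\chi(y-x_2^0)\rho(y)$, where $\chi\in\cC^\infty_c(\bbR)$ equals $1$
on $[-2,2]$. The density $\rho-\rho_1$ is handled as before. For $\rho_1$ we use
that $\pa_2$ commutes with $\cS$ and $\cD$, together with the identities
\[
  \pa_1\cS=-\cD,\qquad \pa_1\cD=\cS(\pa^2+k^2).
\]
They express each required derivative as a layer potential of derivatives of
$\rho_1$ of order at most $n+2$. This is bounded, uniformly in $x^0$,
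by~\eqref{eq.crude}.
\end{proof}

\section{Expansions of the Perturbation Terms}\label{s.pert}

\begin{theorem}\label{t.pert}
Let $\sigma,\tau\in\cO_N$ with $N\geq2M+4$, and let $u$ be $u_{c0}$ or $u_{c1}$.
The following statements hold in $\{x_1>0\}$, and their reflections hold in
$\{x_1<0\}$.
\begin{enumerate}
\item[(a)] Fix $c\in\bbR$ and use polar coordinates centered at $(0,c)$.
  Then~\eqref{eq.exp} holds uniformly where $x_2\geq\max(c,d)$, with
  $a_j\in\cC^{N-2j}([0,\frac\pi2])$. It also holds uniformly where
  $x_2\leq\min(c,-d)$, with $a_j\in\cC^{N-2j}([-\frac\pi2,0])$.
\item[(b)] Uniformly for $x_2$ in any bounded set,
  \[
    u(x_1,x_2)=\frac{e^{ikx_1}}{\sqrt{x_1}}\sum_{j=0}^M\frac{\tilde a_j(x_2)}{x_1^j}
    +O\big(x_1^{-M-\frac32}\big).
  \]
  The $\tilde a_j$ are continuous, and $\tilde a_0$ is constant on
  $[d,\infty)$ and on $(-\infty,-d]$.
\item[(c)] If $N$ is large enough in terms of $M$ and $n$, then the expansions
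  in (a) can be differentiated $n$ times in $(r,\theta)$, and the expansion in
  (b) can be differentiated $n$ times in $x_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $c=0$ gives the expansions stated in Theorem 3 of Part II. The
choices $c=\pm d$ give the shifted polar coordinates in which their uniformity
is asserted there.
\end{remark}

\subsection{A Sommerfeld integral with corners}
Let $\gamma(s)=is-\frac\pi4\tanh s$ for $s\geq0$. We use a single contour,
$\Lambda$. It comes in from infinity to $0$ along $\gamma(s)$, follows the
segment $[0,\frac\pi2]$, and leaves along $\frac\pi2-\gamma(s)$. We call the two
unbounded arcs its \emph{tails}, and $0,\frac\pi2$ its \emph{corners}. On both
tails, and for all $\theta\in[0,\frac\pi2]$,
\begin{equation}\label{eq.tail}
  \Im\cos(\phi-\theta)\geq\tfrac12(\cosh s-1).
\end{equation}
Indeed, on the first tail the left side is
$\sin(\theta+\frac\pi4\tanh s)\sinh s$, which is at least
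$\frac12\tanh s\sinh s\geq\frac12(\cosh s-1)$. The second tail reduces to the
first on replacing $\theta$ by $\frac\pi2-\theta$.

We need two classical facts. The first is Sommerfeld's integral for the Hankel
functions~\cite[\S19]{So},
\begin{equation}\label{eq.somm}
  \int_\Lambda e^{ikr\cos(\phi-\theta)}e^{im\phi}\,d\phi
  =\pi i^mH^{(1)}_m(kr)e^{im\theta},\qquad 0\leq\theta\leq\tfrac\pi2.
\end{equation}
It applies because $\Lambda-\theta$ starts in the half strip
$-\pi<\Re\phi<0$, $\Im\phi>0$, and ends in the half strip $0<\Re\phi<\pi$,
$\Im\phi<0$. The second is the method of stationary
phase~\cite[Theorem 7.7.5]{Ho}. If $b\in\cC^{2\nu}(\bbR)$ is supported in
$[-\frac\pi2,\frac\pi2]$, then
\begin{equation}\label{eq.sp}
  \int e^{ikr\cos\psi}b(\psi)\,d\psi=
  \sqrt{\frac{2\pi}{kr}}\,e^{ikr-\frac{\pi i}4}\sum_{j<\nu}\frac{(L_jb)(0)}{r^j}
  +O\big(r^{-\nu}\|b\|_{\cC^{2\nu}}\big).
\end{equation}
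Here $L_0=1$, and $L_j$ is a constant coefficient differential operator of order
$2j$.

\begin{lemma}\label{l.corner}
Let $N\geq2M+4$, and let $A$ be a continuous function on $\Lambda$ with these
properties:
\begin{enumerate}
\item[(i)] $|A(\phi)|\lesssim e^{\beta\cosh\Im\phi}$ for some $\beta>0$;
\item[(ii)] the restriction $A_0$ of $A$ to $[0,\frac\pi2]$ is of class $\cC^N$;
\item[(iii)] near each corner $\phi_0$, the Taylor polynomial of $A_0$ of degree
  $N-1$ differs from $A$ by $O(|\phi-\phi_0|^N)$ along the tail as well.
\end{enumerate}
Then, for large $r$ and $\theta\in[0,\frac\pi2]$, the function
\[
  J(r,\theta)=\int_\Lambda e^{ikr\cos(\phi-\theta)}A(\phi)\,d\phi
\]
is well defined and has bounded Cartesian derivatives of every order. It has an
expansion of order $M$ on $[0,\frac\pi2]$, in which
$a_0=\sqrt{2\pi/k}\,e^{-\frac{\pi i}4}A_0$ and $a_j\in\cC^{N-2j}$ depends
continuously on $A_0\in\cC^N$. The constants in these estimates depend on $A$
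only through the bounds in (i)--(iii).
\end{lemma}
\begin{proof}
Since $r\cos(\phi-\theta)=x_1\cos\phi+x_2\sin\phi$, a Cartesian derivative
multiplies the integrand by $ik\cos\phi$ or $ik\sin\phi$. Convergence and the
bounds on derivatives thus follow from (i) and~\eqref{eq.tail}.

By Hermite interpolation, there is a unique polynomial $p$ in $e^{i\phi}$, of
degree at most $2N+1$, whose $\phi$-derivatives of orders $0,\dots,N$ agree with
those of $A_0$ at both corners. Write $A=p+B$. Then $J$ is the sum of three
terms.

The integral of $p$ over $\Lambda$ is a multipole, by~\eqref{eq.somm}. It has
expansions of every order, with smooth coefficients. By~\eqref{eq.hankel} its
leading coefficient is $\sqrt{2\pi/k}\,e^{-\frac{\pi i}4}p(\theta)$.

On the tails, $|B|\lesssim s^Ne^{\beta\cosh s}$ by (i) and (iii).
By~\eqref{eq.tail}, once $kr\geq4\beta$ the integral of $B$ over the tails is at
most a constant times
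\[
  \int_0^\infty s^Ne^{-kr(\cosh s-1)/4}\,ds
  \leq\int_0^\infty s^Ne^{-krs^2/8}\,ds\lesssim r^{-\frac{N+1}2}\leq r^{-M-\frac32}.
\]

On the segment, $B$ vanishes at both ends together with its first $N$
derivatives. Its extension by zero is therefore in $\cC^N(\bbR)$. For every
$\theta\in[0,\frac\pi2]$, the function $b(\psi)=B(\theta+\psi)$ is supported in
$[-\frac\pi2,\frac\pi2]$, and its $\cC^N$-norm does not depend on $\theta$. Thus
\eqref{eq.sp}, with $\nu=M+2$, gives an expansion of order $M$ with coefficients
$\sqrt{2\pi/k}\,e^{-\frac{\pi i}4}(L_jB)(\theta)$.

Adding the three terms proves the lemma, because $p$ and $B|_{[0,\pi/2]}$ are
bounded linear functions of $A_0\in\cC^N$.
\end{proof}

\subsection{Reduction to the Sommerfeld integral}

\begin{proof}[Proof of Theorem~\ref{t.pert}]
Let $(m,f)=(0,\tau)$ if $u=u_{c0}$, and $(m,f)=(1,\sigma)$ if $u=u_{c1}$. In the
integral for $\pa_{y_1}^mw^c$ we substitute $\xi=k\cos\phi$ and
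$\kappa=k\sin\phi$, so that $d\xi/\kappa=-d\phi$. The real $\xi$-axis, with its
orientation reversed, becomes the polygonal path from $i\infty$ through $0$ and
$\pi$ to $\pi-i\infty$. The indentations of $\Xi^+$ and the tails of $\Lambda$
lie in the half strips
\[
  \{-\tfrac\pi2<\Re\phi<0,\ \Im\phi>0\},\qquad
  \{\tfrac\pi2<\Re\phi<\pi,\ \Im\phi<0\}.
\]
In these sets $\Im\xi>0$, $\Im\kappa>0$ and $\Re\kappa\neq0$, so $V$ has no
poles there. Far out between the two contours we have
$|\kappa|\lesssim\Im\kappa$, and hence $|\xi^mV|\lesssim|\kappa|^{-1}\lesssim
e^{-|\Im\phi|}$ by Lemma~\ref{l.V}(c). Cauchy's theorem gives, for $x_1>0$ and
all $x_2,y_2$,
\[
  \pa_{y_1}^mw^c(x;0,y_2)=\frac1{2\pi}\int_\Lambda
  e^{i\xi x_1}(-i\xi)^mV(\kappa;x_2,y_2)\,d\phi.
\]

Integrate this against $f$ over $[-R,R]$ and let $R\to\infty$. Along $\Lambda$
we have $\Im\kappa\geq0$, and $\kappa$ stays away from $-k$.
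So~\eqref{eq.Vf}, Lemma~\ref{l.ft} and dominated convergence yield
\begin{equation}\label{eq.u}
  u(x)=\int_\Lambda e^{ikx_1\cos\phi}A(\phi;x_2)\,d\phi,\qquad
  A(\phi;x_2)=\frac{(-i\xi)^m}{2\pi}V[f](\kappa;x_2).
\end{equation}
Moreover, by Lemma~\ref{l.V}(b),
\begin{equation}\label{eq.A}
  A(\phi;x_2)=e^{i\kappa(|x_2|-d)}A(\phi;\pm d)\quad\text{for }\pm x_2\geq d.
\end{equation}

We check the hypotheses of Lemma~\ref{l.corner}. By the estimates just used, $A$
is bounded on $\Lambda$, which gives (i). By~\eqref{eq.Vf} and
Lemmas~\ref{l.V}(a) and~\ref{l.ft}, near $[0,k]$ the function $V[f](\kappa;x_2)$
is holomorphic in $\Im\kappa>0$ and has $N$ derivatives that are continuous up
to the real axis. This gives (ii). It also shows that Taylor's formula for
$V[f]$ holds in closed upper half discs about $\kappa=0$ and $\kappa=k$.
Substituting $\kappa=k\sin\phi$ gives (iii). These bounds are uniform for
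bounded $x_2$. By Cauchy's formula the $\kappa$-derivatives of $V$ are jointly
continuous, so $A(\cdot\,;x_2)\in\cC^N([0,\frac\pi2])$ depends continuously on
$x_2$.

Part (b) is now Lemma~\ref{l.corner} with $\theta=0$ and $r=x_1$. The leading
coefficient is a multiple of $A(0;x_2)$. Since $\kappa=0$ at $\phi=0$, it is
constant for $\pm x_2\geq d$ by~\eqref{eq.A}.

For (a), let $x=(r\cos\theta,c+r\sin\theta)$ with $x_2\geq\max(c,d)$. Then
\eqref{eq.u} and~\eqref{eq.A} give
\[
  u(x)=\int_\Lambda e^{ikr\cos(\phi-\theta)}\,
  \big[e^{ik(c-d)\sin\phi}A(\phi;d)\big]\,d\phi.
\]
The amplitude in brackets also satisfies (i)--(iii), so Lemma~\ref{l.corner}
applies. The lower region is treated in the same way, after the reflection
$x_2\mapsto-x_2$.

Part (c) follows by applying Lemma~\ref{l.diff} to the functions $J$ of
Lemma~\ref{l.corner}.
\end{proof}

The theorem stated in the introduction now follows. Theorem~\ref{t.dens} gives
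$\sigma\in\cO_N$ and $\tau\in\cO'_N$, and shows that the densities are as smooth
at infinity as the data. Theorem~\ref{t.free} and Theorem~\ref{t.pert}(a), with
$c=0$, then expand the four terms in~\eqref{eq.rad} and give~\eqref{eq.main}.
For bounded $x_2$ we combine Theorem~\ref{t.pert}(b) with Theorem~\ref{t.free},
applied at $\theta=0$ and $\theta=\pi$ to $\sigma(\cdot+x_2)$ and
$\tau(\cdot+x_2)$. The coefficients and remainders in~\eqref{eq.ON} for these
translates are uniformly bounded, and the constants in Section~\ref{s.free}
depend only on such bounds. Finally, the case $M=0$, $n=1$ gives the Sommerfeld
estimate, because $(\pa_r-ik)U_0=O(r^{-\frac32})$.

\section{Concluding Remarks}
The outgoing hypothesis on the data is used in two ways. It makes the half line
transforms $\hat f_\pm$ regular away from $\kappa=-k$, a point that none of our
contours approaches. It also allows the densities to be matched, to any order,
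by the Cauchy data of multipoles. Given these two facts, the grazing directions
need no separate treatment.

Nothing about the potentials is used beyond Lemma~\ref{l.V}. The expansions
therefore hold for all real, bounded, compactly supported $q_{l,r}$. They also
hold when $0$ is a threshold, meaning that $\pa^2+q_l$ or $\pa^2+q_r$ has a
bounded null solution, a case that is excluded in Parts I and II. As in Part II,
the theorem concerns a given solution of~\eqref{eq.ie}. Existence and uniqueness
of that solution are separate questions, for which we refer to~\cite{Ep1,EpMa}.

\begin{thebibliography}{99}

\bibitem{Bl} N.~Bleistein, \emph{Uniform asymptotic expansions of integrals with
stationary point near algebraic singularity}, Comm. Pure Appl. Math. 19 (1966),
353--370.

\bibitem{BCF} A.-S. Bonnet-Ben Dhia, S.~N. Chandler-Wilde and S.~Fliss,
\emph{On the half-space matching method for real wavenumber}, SIAM J. Appl.
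Math. 82 (2022), 1287--1311; arXiv:2111.06793.

\bibitem{DT} P.~Deift and E.~Trubowitz, \emph{Inverse scattering on the line},
Comm. Pure Appl. Math. 32 (1979), 121--251.

\bibitem{Ep1} C.~L. Epstein, \emph{Solving the scattering problem for open
wave-guide networks, I: Fundamental solutions and integral equations},
arXiv:2302.04353, version of November 2025.

\bibitem{Ep2} C.~L. Epstein, \emph{Solving the scattering problem for open
wave-guide networks, II: Outgoing estimates}, arXiv:2310.05816, version of
November 2025.

\bibitem{EGHQR} C.~L. Epstein, T.~Goodwill, J.~Hoskins, S.~Quinn and M.~Rachh,
\emph{Complex scaling for open waveguides}, arXiv:2506.10263.

\bibitem{EGHJR} C.~L. Epstein, L.~Greengard, J.~Hoskins, S.~Jiang and M.~Rachh,
\emph{Coordinate complexification for the Helmholtz equation with Dirichlet
boundary conditions in a perturbed half-space}, arXiv:2409.06988.

\bibitem{EpMa} C.~L. Epstein and R.~Mazzeo, \emph{Solving the scattering problem
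for open wave-guide networks, III: Radiation conditions and uniqueness},
arXiv:2401.04674.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{LYZZ} L.~Li, J.~Yang, B.~Zhang and H.~Zhang, \emph{Uniform far-field
asymptotics of the two-layered Green function in 2D and application to wave
scattering in a two-layered medium}, arXiv:2208.00456.

\bibitem{MF} P.~M. Morse and H.~Feshbach, \emph{Methods of Theoretical Physics},
McGraw-Hill, 1953.

\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations},
Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{QE} S.~Quinn and C.~L. Epstein, \emph{Fresnel scattering for open
waveguide networks}, arXiv:2610.17398.

\bibitem{So} A.~Sommerfeld, \emph{Partial Differential Equations in Physics},
Academic Press, 1949.

\bibitem{vdW} B.~L. van der Waerden, \emph{On the method of saddle points},
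Appl. Sci. Res. B 2 (1951), 33--45.

\bibitem{Wa} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
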